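\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}

\title[Gaussian marginals by coupling]{Gaussian marginals of
unconditional bodies and simplices by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.\ Meckes's Wasserstein and total variation
bounds for specific $k$-dimensional marginals of $1$-unconditional
log-concave measures and of simplices. An explicit coupling with a
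Gaussian vector gives the Wasserstein bound, and the total variation
bound follows from it because the marginal density has convex level
sets. The resulting estimates are stronger than the original ones.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

Let $X$ be a random point of a convex body in $\R^n$, or more
generally a log-concave random vector, with mean zero and identity
covariance. We are concerned with the distance from Gaussian of the
orthogonal projection $P_E X$ onto a given $k$-dimensional subspace
$E$.

The central limit problem for convex bodies \cite{ABP,BV} was solved
by Klartag \cite{Klartag,Klartag2}, who showed that this distance is
small for most $E$ when $k$ is at most a small power of $n$. A
simplified proof of the central limit theorem was given by Fresen
\cite{Fresen}. The thin-shell estimate behind it is now known in
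optimal form \cite{KL,CK,Letwin}, and so is the rate in Kolmogorov
distance for a typical $1$-dimensional marginal \cite{Klartag5}. These
results do not say which subspaces are good.

In the presence of symmetries one can say which. This was done for
$k=1$ in \cite{MM,Klartag,Klartag3}, and for all $k$ by M.\ Meckes
\cite{Meckes}, whose main theorem concerns $1$-unconditional
distributions and has a companion for the regular simplex. His proof,
the only one we know of, rests on three substantial results: the
multivariate form of Stein's method of exchangeable pairs due to
Chatterjee and E.\ Meckes \cite{CM}, the estimate of Eldan and Klartag
\cite{EK} for the Gaussian smoothing of an isotropic log-concave
density, and a variance inequality of Klartag \cite{Klartag3}. It also
needs a separate smoothing of test functions for each metric and, for
the simplex, a computation of mixed moments over pairs of edges.

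The purpose of this paper is to prove the same theorems from classical
facts alone. For unconditional vectors there are two steps.
\begin{enumerate}
\item We generate the signs of the coordinates of $X$ by stopping
independent Brownian motions. The marginal becomes a stochastic
integral, and replacing its covariance process by the mean produces a
Gaussian vector. It\^o's isometry gives the distance between the two.
\item We show that total variation distance from the Gaussian is
controlled by Wasserstein distance, using only that a convex subset of
a ball has smaller surface area than the ball.
\end{enumerate}
The theorems of \cite{CM} and \cite{EK} are not needed, and no
derivatives of test functions have to be estimated. Of the three
results above only the variance inequality remains, and we include its
proof, which takes a few lines.

The coupling in the first step is that of Eldan, Mikulincer, and Zhai
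\cite{EMZ}, who introduced it for sums of independent, identically
distributed vectors. Our observation is that the variance inequality
can take the place of independence. The short proof of that inequality
from the Brascamp--Lieb inequality is due to Klartag \cite{Klartag4},
and random signs were used for $k=1$ in \cite{Klartag,Klartag3}. We
have not found the inequality of the second step in the literature;
its closest relative is discussed after Proposition \ref{T:compare}.

\medskip

Section \ref{S:results} contains the statements. The two tools are
proved in Section \ref{S:tools} and applied in Section \ref{S:proofs},
which ends with some remarks on the method.

\subsection*{Notation and terminology}

A random vector is \emph{isotropic} if it has mean zero and identity
covariance, \emph{log-concave} if it has a density $e^{-V}$ with $V$
convex (the value $+\infty$ is allowed), and \emph{$1$-unconditional}
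if changing the signs of any of its coordinates preserves its law. By
Pr\'ekopa's theorem \cite{Prekopa}, marginals and convolutions of
log-concave densities are log-concave. The letter $Z$ stands for a
standard Gaussian vector and $\varphi$ for its density.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the
$\ell_p$ norm, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. The
metrics are normalized as in \cite{Meckes}: the Wasserstein distance
$d_1(X,Y)$ and the total variation distance $d_{TV}(X,Y)$ are the
suprema of $|\E g(X)-\E g(Y)|$ over $1$-Lipschitz $g$ and over
continuous $g$ with $|g|\le 1$, respectively. Thus $d_{TV}$ is the
$L_1$ distance between densities, and $d_1(X,Y)^2\le\E|X-Y|^2$ for any
coupling. In $\R^k$, $\vol$ is Lebesgue measure and $\area$ is
$(k-1)$-dimensional Hausdorff measure (counting measure if $k=1$).
Universal constants are denoted by $C$.

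%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of the main results}\label{S:results}

Let $n\ge2$, fix an orthonormal basis $\theta_1,\dotsc,\theta_k$ of a
subspace $E\subset\R^n$, and put
\[
W=\big(\inprod{X}{\theta_1},\dotsc,\inprod{X}{\theta_k}\big)\in\R^k .
\]
In each theorem below, the first assertion is the corresponding
theorem of \cite{Meckes}, and the second is the sharper estimate from
which we deduce it. The main theorem is the following.

\begin{thm}\label{T:uncond}
If $X\in\R^n$ is isotropic, log-concave, and $1$-unconditional, then
\begin{equation}\label{E:uncond}
d_1(W,Z)\le 14\sqrt{k\sum_{i=1}^k\|\theta_i\|_4^2},
\qquad
d_{TV}(W,Z)\le Ck^{5/6}\bigg(\sum_{i=1}^k\|\theta_i\|_4^2\bigg)^{1/3}.
\end{equation}
More precisely, let $\delta^2=\sum_{\ell=1}^n|P_Ee_\ell|^4$, where
$(e_\ell)$ is the standard basis, and let
$\Lambda=\log\big(1+\frac{k}{24\delta^2}\big)$. Then
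\begin{equation}\label{E:uncond-sharp}
d_1(W,Z)\le 20\,\delta\,\Lambda^{1/2},
\qquad
d_{TV}(W,Z)\le 27\,k^{1/4}\delta^{1/2}\Lambda^{1/4}.
\end{equation}
\end{thm}

To compare the two assertions, suppose that all the coordinates of all
the $\theta_i$ are $\pm n^{-1/2}$. Then $\delta=k/\sqrt n$, and
\eqref{E:uncond-sharp} gives
\[
d_1(W,Z)\le 20\left(\frac{k^2\log n}{n}\right)^{1/2},
\qquad
d_{TV}(W,Z)\le 27\left(\frac{k^3\log n}{n}\right)^{1/4}.
\]
These bounds are small for $k\ll(n/\log n)^{1/2}$ and
$k\ll(n/\log n)^{1/3}$ respectively, whereas \eqref{E:uncond} requires
$k\ll n^{1/4}$ and $k\ll n^{1/7}$.

\medskip

The same two tools handle the simplex. Let the unit vectors
$v_1,\dotsc,v_{n+1}\in\R^n$ be the vertices of a regular simplex, and
let $\Delta_n=\sqrt{n(n+2)}\conv\{v_1,\dotsc,v_{n+1}\}$.

\begin{thm}\label{T:simplex}
Let $X$ be uniform in $\Delta_n$, and let
$Q=\sum_{i=1}^k\big(\sum_{\ell=1}^{n+1}
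\inprod{\theta_i}{v_\ell}^4\big)^{1/2}$. Then
\[
d_1(W,Z)\le 20\sqrt{kQ},\qquad d_{TV}(W,Z)\le Ck^{5/6}Q^{1/3}.
\]
More precisely, if
$\delta=\frac{n}{n+1}\big(\sum_{\ell=1}^{n+1}|P_Ev_\ell|^4\big)^{1/2}$,
then
\[
d_1(W,Z)\le 3\delta,\qquad d_{TV}(W,Z)\le 11\,k^{1/4}\delta^{1/2}.
\]
\end{thm}

The remaining result of \cite{Meckes} is a refinement of Theorem
\ref{T:simplex} for $k=1$. It does not follow from the coupling, and
for completeness we prove it by a separate integration by parts.

\begin{thm}\label{T:line}
Let $X$ be uniform in $\Delta_n$, and let $W=\inprod{X}{\theta}$ with
$|\theta|=1$. Then
\[
d_{TV}(W,Z)\le C\sqrt{\sum_{\ell=1}^{n+1}|\inprod{\theta}{v_\ell}|^3}.
\]
More precisely, $d_{TV}(W,Z)\le16\delta$, with $\delta$ as in Theorem
\ref{T:simplex}.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level sets and an abstract Gaussian coupling}\label{S:tools}

The first proposition reduces total variation estimates to Wasserstein
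estimates.

\begin{prop}\label{T:compare}
Every log-concave random vector $W\in\R^k$ satisfies
\[
d_{TV}(W,Z)\le 6\,k^{1/4}\sqrt{d_1(W,Z)}.
\]
\end{prop}

E.\ and M.\ Meckes \cite[Proposition 1]{MM2} deduced from the
Eldan--Klartag estimate that $d_{TV}\le C\sqrt{k\,d_{BL}}$ for any two
isotropic log-concave vectors, where $d_{BL}\le d_1$ is the bounded
Lipschitz distance. When one of the two is Gaussian, its regularity
suffices for both. The way surface area enters below is familiar from
bounds on the Gaussian measure of a neighborhood of the boundary of a
convex set, cf.\ \cite{BR}.

\begin{proof}
Let $f$ be the density of $W$ and let $A=\{f\ge\varphi\}$. For $r>0$
write $A^r=\{x:\dist(x,A)<r\}$. The function
$g=(1-\dist(\cdot,A)/r)_+$ is $(1/r)$-Lipschitz, equals $1$ on $A$,
and vanishes off $A^r$. Hence
\begin{equation}\label{E:cutoff}
\frac12 d_{TV}(W,Z)=\int_A(f-\varphi)
=\int g\,(f-\varphi)+\int_{A^c}g\,(\varphi-f)
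\le\frac{d_1(W,Z)}{r}+\int_{A^r}(\varphi-f)_+ .
\end{equation}
For $s>0$ the set $K_s=\{f>s\}$ is convex, the set
$L_s=\{\varphi>s\}$ is an open ball or empty, and by Fubini's theorem
\[
\int_{A^r}(\varphi-f)_+
=\int_0^\infty\vol\big(A^r\cap(L_s\setminus K_s)\big)\,ds .
\]
Now $A\cap L_s\subset K_s$. So a point of
$A^r\cap(L_s\setminus K_s)$ is within distance $r$ either of the
complement of $L_s$ or of $K_s$. Points of the first kind lie in a
spherical shell of volume at most $r\area(\partial L_s)$. By the
coarea formula for $\dist(\cdot,K_s)$, points of the second kind
occupy volume at most
\[
\int_0^r\area\big(L_s\cap\partial (K_s^\rho)\big)\,d\rho
\le\int_0^r\area\big(\partial(L_s\cap K_s^\rho)\big)\,d\rho
\le r\area(\partial L_s),
\]
because $L_s\cap K_s^\rho$ is a convex subset of $L_s$, and the
surface area of convex sets is monotone under inclusion. Therefore,
again by the coarea formula,
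\[
\int_{A^r}(\varphi-f)_+\le 2r\int_0^\infty\area(\partial L_s)\,ds
=2r\int|\nabla\varphi|=2r\,\E|Z|\le 2r\sqrt k .
\]
Inserting this in \eqref{E:cutoff} and minimizing over $r$ proves the
claim with the constant $4\sqrt2<6$.
\end{proof}

In the rest of the paper, $u_1,\dotsc,u_N\in\R^k$ are the columns of a
$k\times N$ matrix $(u_\ell^i)$ with orthonormal rows. Thus
\[
\sum_{\ell=1}^N u_\ell u_\ell^T=I_k,
\qquad\text{and we set}\qquad
\delta=\bigg(\sum_{\ell=1}^N|u_\ell|^4\bigg)^{1/2}.
\]
We have $|u_\ell|\le1$ and $\sum_\ell|u_\ell|^2=k$. Together with the
Cauchy--Schwarz and triangle inequalities in $\R^N$, this gives
\begin{equation}\label{E:delta}
\frac{k^2}{N}\le\delta^2\le k,
\qquad
\delta\le\sum_{i=1}^k\bigg(\sum_{\ell=1}^N(u_\ell^i)^4\bigg)^{1/2}.
\end{equation}

The second proposition adapts the coupling of \cite[Section 2.1]{EMZ}
to dependent summands. It uses It\^o's isometry and L\'evy's theorem
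that a continuous local martingale in $\R^k$ which starts at $0$ and
has quadratic variation $tI_k$ is a Brownian motion; see \cite{RY}.

\begin{prop}\label{T:coupling}
Let $B=(B^1,\dotsc,B^N)$ be a standard Brownian motion with respect to
some filtration, and let $\sigma^1,\dotsc,\sigma^N$ be progressively
measurable real processes. Suppose that there are a constant $\kappa$
and a function $p$ with $\int_0^\infty p(t)\,dt=1$ such that
\[
\E(\sigma_t^\ell)^2=p(t)
\qquad\text{and}\qquad
\Var\bigg(\sum_{\ell=1}^N a_\ell(\sigma_t^\ell)^2\bigg)
\le\kappa\,p(t)\,|a|^2
\]
for all $t\ge0$, all $\ell$, and all $a\in\R^N$. Then
$M=\sum_\ell u_\ell\int_0^\infty\sigma_t^\ell\,dB_t^\ell$ satisfies
\[
d_1(M,Z)^2\le\int_0^\infty\min\{\kappa\delta^2,\,2kp(t)\}\,dt .
\]
\end{prop}

\begin{proof}
Let $H_t$ be the $k\times N$ matrix with columns
$\sigma_t^\ell u_\ell$, and let
$\Gamma_t=H_tH_t^T=\sum_\ell(\sigma_t^\ell)^2u_\ell u_\ell^T$. Then
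$\E\Gamma_t=p(t)I_k$. Taking $a_\ell=u_\ell^iu_\ell^j$ and summing
over $i,j$ gives
\begin{equation}\label{E:HS}
\E\|\Gamma_t-p(t)I_k\|_{HS}^2\le\kappa\,p(t)\,\delta^2 .
\end{equation}
Take the polar decomposition $H_t=\Gamma_t^{1/2}O_t$, with
$O_tO_t^T=I_k$. (If $\Gamma_t$ is singular, complete the partial
isometry by the Gram--Schmidt process, so that $O_t$ is a Borel
function of $H_t$.) By L\'evy's theorem,
$\tilde B_t=\int_0^tO_s\,dB_s$ is a standard Brownian motion in
$\R^k$. We have
\[
M=\int_0^\infty\Gamma_t^{1/2}\,d\tilde B_t,
\qquad\text{and we set}\qquad
Z=\int_0^\infty\sqrt{p(t)}\,d\tilde B_t .
\]
Since $p$ is deterministic and has integral $1$, $Z$ is a standard
Gaussian vector. By It\^o's isometry,
\[
\E|M-Z|^2
=\int_0^\infty\E\big\|\Gamma_t^{1/2}-\sqrt{p(t)}\,I_k\big\|_{HS}^2\,dt .
\]
The integrand vanishes where $p(t)=0$. Elsewhere, apply to each
eigenvalue $\gamma$ of $\Gamma_t$ the inequalities
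\[
(\sqrt\gamma-\sqrt p)^2\le\frac{(\gamma-p)^2}{p}
\qquad\text{and}\qquad
(\sqrt\gamma-\sqrt p)^2\le\gamma+p .
\]
The first bounds the integrand by $\kappa\delta^2$, in view of
\eqref{E:HS}, and the second bounds it by $2kp(t)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{S:proofs}

We begin with Klartag's variance inequality \cite{Klartag3}, with a
worse constant. Following \cite{Klartag4}, we derive it from the
Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} (see also
\cite[Section 2]{BoL}), which reads as follows. If $Y$ has density
proportional to $e^{-\Phi}$ on an open convex set, where $\Phi$ is
smooth with positive definite Hessian, and if $F$ is smooth with
$\E F(Y)^2<\infty$, then
\begin{equation}\label{E:BL}
\Var F(Y)\le
\E\inprod{(\nabla^2\Phi(Y))^{-1}\nabla F(Y)}{\nabla F(Y)}.
\end{equation}

\begin{prop}[Klartag]\label{T:var}
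If $X\in\R^n$ is isotropic, log-concave, and $1$-unconditional, then
$\E X_\ell^4\le6$ for each $\ell$, and for every $a\in\R^n$,
\[
\Var\bigg(\sum_{\ell=1}^n a_\ell X_\ell^2\bigg)\le96\,|a|^2 .
\]
\end{prop}

\begin{proof}
The moment bound is classical \cite{KPB}, and we recall why it holds.
On $(0,\infty)$, compare the log-concave density $q$ of $|X_\ell|$
with $q_0(x)=\sqrt2e^{-\sqrt2x}$, which has second moment $1$ and
fourth moment $6$. Unless $q=q_0$ a.e., the set $\{q>q_0\}$ is an
interval with endpoints $\alpha<\beta$. Here $\beta<\infty$, as
otherwise $\int(x^2-\alpha^2)(q-q_0)$ would be positive rather than
zero. Hence
$\int x^4(q-q_0)=\int(x^2-\alpha^2)(x^2-\beta^2)(q-q_0)\le0$.

For the variance bound we may assume that $X$ has density $e^{-V}$
with $V$ finite and smooth: replace $X$ by
$(X+\varepsilon Z)/\sqrt{1+\varepsilon^2}$, with $Z$ independent of
$X$, and let $\varepsilon\to0$. Being convex and even in each
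variable, $V$ is nondecreasing in each variable on $(0,\infty)^n$, and
so $V(y_1^2,\dotsc,y_n^2)$ is convex in $y$. The vector $Y$ with
coordinates $Y_\ell=\sqrt{|X_\ell|}$ has density proportional to
$e^{-\Phi}$ on $(0,\infty)^n$, where
\[
\Phi(y)=V(y_1^2,\dotsc,y_n^2)-\sum_\ell\log y_\ell,
\qquad
\nabla^2\Phi(y)\ge\diag(y_1^{-2},\dotsc,y_n^{-2}).
\]
Applying \eqref{E:BL} to $F(y)=\sum_\ell a_\ell y_\ell^4$, we get
\[
\Var\bigg(\sum_\ell a_\ell X_\ell^2\bigg)
\le\E\sum_\ell Y_\ell^2\,(4a_\ell Y_\ell^3)^2
=16\sum_\ell a_\ell^2\,\E X_\ell^4\le96\,|a|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uncond}]
Take $N=n$ and $u_\ell^i=\inprod{\theta_i}{e_\ell}$, so that
$W=\sum_\ell X_\ell u_\ell$ and $|u_\ell|=|P_Ee_\ell|$. Let $B$ be a
standard Brownian motion in $\R^n$ independent of $X$, and include $X$
in the filtration at time $0$. Define
\[
T_\ell=\inf\{t:|B_t^\ell|=1\},\qquad
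\sigma_t^\ell=X_\ell\ind_{\{t<T_\ell\}},\qquad
p(t)=\Prob[T_1>t].
\]
Then $\int_0^\infty\sigma_t^\ell\,dB_t^\ell=X_\ell B^\ell_{T_\ell}$.
The $B^\ell_{T_\ell}$ are random signs independent of $X$, so by
unconditionality the vector $M$ of Proposition \ref{T:coupling} has
the law of $W$.

We have $\E(\sigma_t^\ell)^2=p(t)$ and
$\int_0^\infty p(t)\,dt=\E T_1=1$. Conditioning on $X$ and using
Proposition \ref{T:var}, with $p=p(t)$,
\[
\Var\bigg(\sum_\ell a_\ell(\sigma_t^\ell)^2\bigg)
=p(1-p)\sum_\ell a_\ell^2\,\E X_\ell^4
+p^2\Var\bigg(\sum_\ell a_\ell X_\ell^2\bigg)\le96\,p\,|a|^2 .
\]
So Proposition \ref{T:coupling} applies with $\kappa=96$. Stopping the
martingale $e^{t/2}\cos B_t^1$ at time $\min\{t,T_1\}$ gives
$1\ge e^{t/2}p(t)\cos1$, whence $p(t)\le2e^{-t/2}$. Since
$\min\{x,y\}\le2xy/(x+y)$ for $x,y>0$,
\[
d_1(W,Z)^2
\le\int_0^\infty
\frac{2\cdot96\delta^2\cdot4ke^{-t/2}}{96\delta^2+4ke^{-t/2}}\,dt
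=384\,\delta^2\Lambda .
\]
This proves the first bound in \eqref{E:uncond-sharp}. As $W$ is
log-concave, Proposition \ref{T:compare} gives the second.

Finally, use $\log(1+x)\le\sqrt x$ in the first bound and
$\log(1+x)\le3x^{1/3}$ in the second to obtain
\[
d_1(W,Z)\le10\,k^{1/4}\delta^{1/2},\qquad
d_{TV}(W,Z)\le C(k\delta)^{1/3}.
\]
These imply \eqref{E:uncond}, because
$\delta\le\sum_i\|\theta_i\|_4^2$ by \eqref{E:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:simplex}]
Take $N=n+1$ and $u_\ell^i=\sqrt{n/N}\inprod{\theta_i}{v_\ell}$. The
vertices satisfy $\sum_\ell v_\ell=0$ and
$\sum_\ell v_\ell v_\ell^T=\frac NnI_n$, so $\sum_\ell u_\ell=0$ and
$\sum_\ell u_\ell u_\ell^T=I_k$, and $\delta$ is as in the statement.

Let $\xi_1,\dotsc,\xi_N$ be independent exponential variables of mean
$1$, with sum $S$. It is standard that the numbers
$\lambda_\ell=\xi_\ell/S$ are the barycentric coordinates of a uniform
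point of the simplex, and are jointly independent of $S$. We may
therefore write
\begin{equation}\label{E:exp}
W=b\sum_\ell\lambda_\ell u_\ell=\frac{b}{S}\,M,
\qquad
M=\sum_\ell(\xi_\ell-1)u_\ell,
\qquad
b=\sqrt{N(N+1)}.
\end{equation}
Since $\E S=N$, $\E S^2=b^2$, and $S$ is independent of $W$, we have
$\E|W|^2=\E|M|^2=k$, and by \eqref{E:delta},
\[
\E|W-M|^2=k\,\E(1-S/b)^2=2k(1-N/b)\le k/N\le\delta^2 .
\]

Now realize $\xi_\ell$ as $\frac12|\beta_1^\ell|^2$, where the
$\beta^\ell$ are independent standard planar Brownian motions. By
It\^o's formula,
$\xi_\ell-1=\int_0^\infty\sigma_t^\ell\,dB_t^\ell$, where
\[
\sigma_t^\ell=|\beta_t^\ell|\ind_{\{t<1\}},
\qquad
dB_t^\ell=\inprod{\beta_t^\ell/|\beta_t^\ell|}{d\beta_t^\ell},
\]
and $B$ is a standard Brownian motion in $\R^N$ by L\'evy's theorem.
At each time the $(\sigma_t^\ell)^2$ are independent, with mean
$p(t)=2t\ind_{\{t<1\}}$ and variance $p(t)^2\le2p(t)$. Proposition
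\ref{T:coupling} with $\kappa=2$ gives $d_1(M,Z)^2\le2\delta^2$. Hence
$d_1(W,Z)\le3\delta$, and Proposition \ref{T:compare} gives
$d_{TV}(W,Z)\le11k^{1/4}\delta^{1/2}$.

By \eqref{E:delta}, $\delta\le\sqrt k$ and $\delta\le Q$. The two
bounds are therefore at most $3k^{1/4}Q^{1/2}$ and $11(kQ)^{1/3}$,
which yields the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:line}]
We use a covariance identity, in the manner of \cite{CPU}. Keep the
notation of \eqref{E:exp}; now $u=(u_1,\dotsc,u_N)$ is a unit vector
in $\R^N$. Let $g$ be continuous with $|g|\le1$. By Stein's lemma
\cite[Lemma 2.4]{CGS}, there is a $C^1$ function $h$ with $|h'|\le4$
and $h'(x)-xh(x)=g(x)-\E g(Z)$. Since
$\partial W/\partial\xi_\ell=(bu_\ell-W)/S$, integration by parts in
$\xi_\ell$ gives
\[
\E\big[(\xi_\ell-1)h(W)\big]
=\E\big[\lambda_\ell(bu_\ell-W)h'(W)\big].
\]
Multiply by $u_\ell$ and sum. As $\E[Mh(W)]=\frac Nb\E[Wh(W)]$, we
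obtain
\[
\E[Wh(W)]=\E[\tau h'(W)],
\qquad
\tau=(N+1)\sum_\ell\lambda_\ell u_\ell^2-\frac{W^2}{N}.
\]
Thus $|\E g(W)-\E g(Z)|\le4\,\E|\tau-1|$. We have $\E\tau=1$, and the
$\lambda_\ell$ are negatively correlated with variances at most
$b^{-2}$. Hence, using $1/N\le\delta^2\le\delta$,
\[
\E|\tau-1|\le\frac{N+1}{b}\,\delta+\frac{\E|W^2-1|}{N}\le4\delta ,
\]
and so $d_{TV}(W,Z)\le16\delta$. The first assertion follows because
$\delta=\|u\|_4^2\le\|u\|_3^2\le\|u\|_3^{3/2}$ and
$|u_\ell|\le|\inprod{\theta}{v_\ell}|$.
\end{proof}

\medskip

We close with three remarks. First, the couplings control second
moments, so the bounds on $d_1$ in Theorems \ref{T:uncond} and
\ref{T:simplex} hold for the quadratic Wasserstein distance as well.

Second, in Theorem \ref{T:uncond} log-concavity enters the Wasserstein
bound only through Proposition \ref{T:var}. That bound therefore
holds, up to constants, for every isotropic $1$-unconditional vector
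which satisfies inequalities of the same form. Proposition
\ref{T:compare} uses only the convexity of the sets $\{f>s\}$.

Third, we do not claim that the rates obtained here are optimal. For
unconditional $X$ and $k=1$, Klartag's Berry--Esseen theorem
\cite{Klartag3} leads to a better total variation bound than
\eqref{E:uncond-sharp}, by the argument indicated in
\cite[Section 2]{Meckes}.

\end{document}
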